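\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\mult}{mult}
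\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Milnor fibers of real line arrangements have no odd torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral homology of the Milnor fiber of a complexified real line arrangement has no torsion of odd order. No condition is imposed on the multiplicities, and Yoshinaga's icosidodecahedral arrangement shows that the prime $2$ has to be excluded. We also show that the Betti numbers of rank-one local systems with constant monodromy of a given order are the same in all characteristics other than $2$. The proof combines an Euler count on the real figure with Bogomolov's inequality for vector bundles attached to a genus one fibration.
\end{abstract}

\maketitle
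\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section: introduction}

The complement of a complex hyperplane arrangement has torsion-free homology, which can be read off from the intersection lattice \cite{OS}. The Milnor fiber is a finite cyclic cover of the complement, and a long-standing problem is to decide how much of this survives on the cover. Its Betti numbers are governed by complex rank-one local systems. Its torsion depends also on local systems in positive characteristic, to which Hodge theory does not apply.

Let $\calA$ be an arrangement of $n$ lines in $\CC\PP^2$, with complement $M=M(\calA)$ and reduced equation $Q$. The \textbf{Milnor fiber} is $F=\{Q=1\}\subset\CC^3$, and we write $t$ for the monodromy acting on its homology. For an intersection point $P$, let $\calA_P$ be the set of lines through $P$ and let $\mult(P)=\#\calA_P$. We call $\calA$ \textbf{essential} if its lines are not concurrent. Since $F$ is a smooth affine surface, only $H_1(F,\ZZ)$ can have torsion. The following question goes back to Dimca--N\'emethi \cite{DN}, Randell \cite{Ran} and Denham--Suciu \cite{DS}.

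\begin{ques}
Which torsion occurs in the homology of $F$, and is it determined by the intersection lattice?
\end{ques}

Every prime occurs if the lines are given multiplicities \cite{CDS}, or if one allows hyperplane arrangements of higher rank and homology of higher degree \cite{DS}. Among reduced line arrangements, Yoshinaga \cite{Y20} found $2$-torsion for the icosidodecahedral arrangement of $16$ real lines; see \cite{Sug} for a recent account. In the other direction, Williams proved the following criterion.

\begin{thm}[\cite{Wil}]
Let $\calA$ be a complexified real arrangement of $n$ lines. If on some line of $\calA$ every intersection point has multiplicity equal to $2$ or prime to $n$, then $H_1(F,\ZZ)\simeq\ZZ^{n-1}$.
\end{thm}

Liu and W.~Xie \cite{LX} extended this to complex lines, and W.~Xie \cite{WX} to real hyperplane arrangements. These criteria apply only when the monodromy on $H_1(F,\ZZ)$ is trivial. Our main result covers all real line arrangements.

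\begin{thm}\label{thm: main}
Let $\calA$ be a complexified real line arrangement in $\CC\PP^2$. Then $H_*(F,\ZZ)$ has no $p$-torsion for any odd prime $p$.
\end{thm}

\begin{rmk}
Together with \cite{Y20}, this shows that $2$ is the one prime which occurs for real line arrangements. The same conclusion holds for $H_1(F,\ZZ)$ of a complexified real central hyperplane arrangement of any rank. Indeed, a generic real three-dimensional section does not change the fundamental group of the complement.
\end{rmk}

We in fact determine the structure of the homology away from $2$. For a field $\KK$ and $\zeta\in\KK^\times$ with $\zeta^n=1$, let $\LL_\zeta$ be the rank-one local system on $M$ with monodromy $\zeta$ around every line. Put $e_q=h_1(M,\LL_\zeta)$ for $\zeta=e^{2\pi i/q}\in\CC$ if $q\mid n$, and $e_q=0$ otherwise. Let $Z(\calA,\KK)$ be the space of functions $\tau\colon\calA\to\KK$ such that
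\begin{equation}\label{eqn: cocycle}
\sum_{l'\in\calA_P}\bigl(\tau(l')-\tau(l)\bigr)=0\quad\text{for all $P$ and all $l\in\calA_P$.}
\end{equation}
The Aomoto--Betti number $\beta_3=\dim Z(\calA,\FF_3)-1$ depends only on the intersection lattice.

\begin{thm}\label{thm: structure}
Let $\calA$ be an essential complexified real line arrangement, and let $\Lambda=\ZZ[\frac12][t^{\pm1}]$. Then
\begin{equation*}
(t-1)H_1(F,\ZZ[\tfrac12])\simeq\bigl(\Lambda/(t^2+t+1)\bigr)^{\beta_3}\oplus\bigl(\Lambda/(t^2+1)\bigr)^{e_4}.
\end{equation*}
If $\operatorname{char}\KK\neq2$ and $\zeta\in\KK^\times$ has order $q>1$ dividing $n$, then
\begin{equation*}
h_1(M,\LL_\zeta)=\begin{cases}\beta_3&q=3,\\ e_4&q=4,\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
If $\operatorname{char}\KK=2$, we still have $h_1(M,\LL_\zeta)=0$ for $q\neq 1,3$.
\end{thm}

For $\KK=\CC$, the vanishing for $q\geq5$ is due to B.~Xie, Yu and Zheng \cite{XYZ}, and the value for $q=3$ is the one predicted by Papadima and Suciu \cite{PS}. Our emphasis is on positive characteristic. We do not determine the $2$-torsion, nor the number $e_4$ in general. When $e_4$ is known to vanish, the answer is combinatorial. Following Yoshinaga \cite{Y13}, two lines of $\calA$ form a \textbf{sharp pair} if one of the two regions of $\RR\PP^2$ that they bound has no intersection point in its interior.

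\begin{thm}\label{thm: sharp pair}
Let $\calA$ be an essential complexified real arrangement of $n$ lines. If $4\nmid n$ or $\calA$ contains a sharp pair, then $H_1(F,\ZZ[\frac12])$ is free of rank $n-1+2\beta_3$, and over every field $H_1(M,\LL_\zeta)\neq0$ implies $\zeta^3=1$. If $\calA$ contains a sharp pair, then moreover $\beta_3\leq1$.
\end{thm}

In particular Yoshinaga's sharp pair conjecture, proved over $\CC$ in \cite{XYZ}, holds over every field.

The proof uses several earlier ideas. Our weights on angles are dual to the presentation of $H_1$ by angles and chambers of B.~Xie and Yu \cite{XY}, and our Euler count refines that of Melchior \cite{Mel}. The relation between Alexander modules and isotrivial elliptic threefolds is due to Cogolludo-Agust\'in and Libgober \cite{CL}; we apply it to torsors. Bogomolov's inequality is used to force the existence of a special divisor, as in Reider's method \cite{Rei}. The self-intersection of the strict transform of $\calA$ is estimated as in \cite{XYZ}.

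In \S\ref{section: preparation} we collect facts on Alexander modules and on slopes of vector bundles. In \S\ref{section: weights} we describe cohomology classes by weights on the real figure, and show that only triple and quadruple points can support them. In \S\ref{section: lifting} we lift the remaining classes to characteristic zero. Theorems \ref{thm: main} and \ref{thm: structure} are proved in \S\ref{section: proof}, and Theorem \ref{thm: sharp pair} in \S\ref{section: sharp pair}.

\section{Preparation on Alexander modules and vector bundles}\label{section: preparation}

\subsection{The Alexander module}

Let $\widehat M=\{Q\neq0\}\simeq M\times\CC^\times$ and $G=\pi_1(\widehat M)$. The group $\pi_1(F)$ is the kernel of the map $G\to\ZZ$ sending each meridian to $1$. Put
\begin{equation*}
H=H_1(F,\ZZ),\qquad N=(t-1)H.
\end{equation*}
Then $t^n=1$ on $H$, and the Wang sequence gives $H/N\simeq\ZZ^{n-1}$.

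For a point $P$ of multiplicity $m$, the local subgroup $G_P\subset G$ is generated by meridians $x_1,\dots,x_m$ whose product is central in $G_P$. Let $H_P\subset H$ be the image of $G_P\cap\pi_1(F)$. It is a submodule killed by $t^m-1$. We write $\Hom(N,\KK_\zeta)$ for the space of additive maps $\phi\colon N\to\KK$ with $\phi(tx)=\zeta\phi(x)$. It is zero unless $\zeta^n=1$.

\begin{lem}\label{lem: Alexander}
\begin{enumerate}
\item If $\zeta^n=1$ and $\zeta\neq1$, then
\begin{equation*}
\Hom(N,\KK_\zeta)\simeq H^1(\widehat M,\LL_\zeta)\simeq H^1(M,\LL_\zeta).
\end{equation*}
A map $\phi$ kills $(t-1)H_P$ if and only if its class restricts to zero on $G_P$.
\item There is an injective linear map $\phi\mapsto\tau$ from $\Hom(N,\KK_1)$ to $Z(\calA,\KK)/\KK$. If $\phi$ kills $(t-1)H_P$, then $\tau$ is constant on $\calA_P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $H^*(\ZZ,\KK_\zeta)=0$, restriction identifies $H^1(G,\KK_\zeta)$ with $\Hom(H,\KK_\zeta)=\Hom(N,\KK_\zeta)$. The same argument applies to $G_P$. The second isomorphism is the K\"unneth formula.

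(2) Choose a meridian $x_l$ for each line and fix a line $l_0$. The classes $h_l$ of $x_lx_{l_0}^{-1}$ generate the module $H$, and conjugating $x_l$ changes $h_l$ by an element of $N$. So $\tau(l)=\phi((t-1)h_l)$ is independent of the meridians. It vanishes at $l_0$ and determines $\phi$. At a point $P$, the centrality of $x_1\cdots x_m$ gives $(t-1)\sum_jt^{j-1}(h_j-h_i)=0$ for each $i$. Applying $\phi$ yields \eqref{eqn: cocycle}. The last assertion holds because $h_j-h_i\in H_P$.
\end{proof}

\subsection{Slopes of vector bundles}

For a torsion-free sheaf $\calV$ of rank $d$ on a smooth projective surface, put
\begin{equation*}
\disc(\calV)=c_1(\calV)^2/d-2\ch_2(\calV).
\end{equation*}
Bogomolov's theorem says that if $\disc(\calV)<0$, then $\calV$ has a subsheaf $\calV'$ such that $c_1(\calV')/\operatorname{rk}\calV'-c_1(\calV)/d$ lies in the open positive cone \cite[Theorem 7.3.3]{HL}. Hence $\disc(\calV)\geq0$ whenever $\calV$ is slope semistable with respect to a nef and big class.

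The \textbf{slopes} of a bundle on a curve are its Harder--Narasimhan slopes, each repeated according to the rank. A bar denotes the mean of a finite sequence.

\begin{lem}\label{lem: Bogomolov}
Let $\calV$ be a vector bundle on a smooth projective surface. Let $C$ be the geometric generic member of a pencil, and assume that it is smooth and connected with $C^2>0$. If $\mu_1,\dots,\mu_d$ are the slopes of $\calV|_C$, then
\begin{equation*}
\disc(\calV)\geq-\frac1{C^2}\sum_j(\mu_j-\bar\mu)^2.
\end{equation*}
\end{lem}

\begin{proof}
Let $\mathcal G_i$ be the Harder--Narasimhan factors of $\calV$ with respect to $C$, and let $r_i$ be their ranks. Put $\xi_i=c_1(\mathcal G_i)/r_i-c_1(\calV)/d$. By Bogomolov's theorem and the Hodge index theorem,
\begin{equation*}
\disc(\calV)=\sum_i\disc(\mathcal G_i)-\sum_ir_i\xi_i^2\geq-\frac1{C^2}\sum_ir_i(\xi_i\cdot C)^2.
\end{equation*}
The Harder--Narasimhan polygon of $\calV|_C$ lies above that of $\calV$. So the last sum is at most $\sum_j(\mu_j-\bar\mu)^2$.
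\end{proof}

The next lemma says that the slopes attached to a genus one fibration are close together if there is no multisection of small degree. On normal surfaces we use Mumford's intersection product and the Zariski decomposition of \cite{Sak}. The description of the limiting slopes by volumes is a special case of a general theory; see \cite{Chen}.

\begin{lem}\label{lem: slopes}
Let $\pi\colon X\to C$ be a morphism from a normal projective Gorenstein surface to a smooth curve, over an algebraically closed field of characteristic zero. Assume that all fibers are integral of arithmetic genus one, and that $\omega_{X/C}$ is the pullback of a line bundle of degree $\chi>0$. Let $T$ be a Cartier divisor of degree $d_0>0$ on the fibers. Let $\Gamma$ be a group of possibly semilinear automorphisms of the fibration preserving $T$. Assume that every $\Gamma$-stable reduced horizontal curve has degree at least $p$ over $C$. Then, as $d=kd_0\to\infty$, the slopes of $\pi_*\calO(kT)$ satisfy
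\begin{equation*}
\sum_j(\mu_j-\bar\mu)^2\leq\frac{\chi^2}{12p^2}\,d^3+o(d^3).
\end{equation*}
\end{lem}

\begin{proof}
First let $Z$ be an irreducible horizontal curve of degree $e$. Let $Z'$ be its strict transform on the minimal resolution $X'$. The pullback of $K_X+Z$ exceeds $K_{X'}+Z'$ by an effective exceptional divisor. So adjunction and the Hurwitz formula give
\begin{equation*}
(K_X+Z)\cdot Z\geq(K_{X'}+Z')\cdot Z'\geq e(2g(C)-2),
\end{equation*}
that is, $Z^2\geq-e\chi$. Distinct curves meet non-negatively, so this inequality holds for every reduced horizontal curve.

Let $\Phi$ be the class of a fiber, and put $\Theta_c=T/d_0-c\Phi$ for $c\in\RR$. Since $\Theta_c$ is ample for $c\ll0$, the numbers $\mu_j/d$ stay in a bounded interval. Let $\rho_k$ be the probability measure equidistributed on them. For a divisor $D$ on $C$, the theorems of Riemann--Roch and Clifford give
\begin{equation*}
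h^0(X,kT-\pi^*D)=\sum_j(\mu_j-\deg D)_++O(d).
\end{equation*}
Hence $\rho_k$ converges to a measure $\rho$ with $\int(x-c)_+\,d\rho(x)=\frac12\operatorname{vol}(\Theta_c)$.

Let $c_0$ and $c_1$ be the largest values of $c$ for which $\Theta_c$ is nef and pseudo-effective, respectively. For $c<c_1$, the negative part $\Theta_c^-$ of the Zariski decomposition is continuous and locally piecewise affine in $c$ \cite{BKS}. Differentiating the volume gives $\rho((-\infty,c])=\Theta_c^-\cdot\Phi$. In particular $\rho$ is supported on $[c_0,c_1]$.

Consider an open subinterval of $(c_0,c_1)$ on which the support $Z$ of $\Theta_c^-$ is constant. This curve is nonempty and $\Gamma$-stable. It is horizontal because the fibers are irreducible. So its degree $e$ is at least $p$. The derivative $U$ of $\Theta_c^-$ is supported on $Z$, and $U\cdot Z_i=-\Phi\cdot Z_i$ for each component $Z_i$. The Cauchy--Schwarz inequality on the negative definite span of the $Z_i$ yields
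\begin{equation*}
e^2=(U\cdot Z)^2\leq(-U^2)(-Z^2)\leq(U\cdot\Phi)\,e\chi.
\end{equation*}
Thus $\rho$ has density at least $p/\chi$ on $(c_0,c_1)$. So $\rho$ is the image of the Lebesgue measure on $[0,1]$ under a function with Lipschitz constant $\chi/p$. Its variance is therefore at most $\chi^2/(12p^2)$.
\end{proof}

\section{Weight systems on real line arrangements}\label{section: weights}

From now on $\calA$ is an essential complexified real arrangement, and $Q$ is real.

\subsection{Settings and convention}

We regard $\calA$ as an arrangement of great circles on the oriented sphere $S^2\subset\RR^3$. Its chambers are convex polygons with at least three edges. An \textbf{angle} is a chamber together with one of its vertices. At a vertex $P$ of multiplicity $m$ we number the edges counterclockwise as $\epsilon_i$, $i\in\ZZ/2m$, and let $\Delta_i$ be the chamber between $\epsilon_i$ and $\epsilon_{i+1}$.

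By Salvetti \cite{Sal}, the fundamental groupoid of $\widehat M$, with one base point in each chamber, has the following presentation. Each ordered pair of adjacent chambers gives a generator $\Delta\to\Delta'$, the positive half-turn around the plane between them. The relations say that at each vertex the two shortest chains of half-turns from $\Delta_i$ to $\Delta_{i+m}$ agree.

Let $W_+$ and $W_-$ be abelian groups with isomorphisms $s\colon W_\pm\to W_\mp$. Attach $W_\pm$ to the chambers on which $\pm Q>0$, and let every half-turn act by $s$. This defines a local system $\mathbb W$ on $\widehat M$ with monodromy $s^2$ around each plane. A \textbf{torsor} means a flat bundle of principal homogeneous spaces under $\mathbb W$; torsors are classified by $H^1(\widehat M,\mathbb W)$. A \textbf{marking} of a torsor assigns to each plane a flat section over a punctured tubular neighborhood of the part of that plane lying on no other plane.

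\subsection{Weights on angles}

\begin{defn}
A \textbf{weight system} $w$ assigns to each angle an element of the group attached to its chamber, so that:
\begin{enumerate}
\item[(W1)] the weights in each chamber add up to zero;
\item[(W2)] at each vertex, the weights $w_i$ of the angles in $\Delta_i$ satisfy
\begin{equation*}
\sum_{j=0}^{m-1}s^{j}w_{i+j}=0\quad\text{and}\quad\sum_{j=0}^{m-1}s^{-j}w_{i+j}=0\qquad\text{for all }i.
\end{equation*}
\end{enumerate}
An angle is \textbf{active} if its weight is nonzero. A vertex or a chamber is active if it has an active angle.
\end{defn}

Comparing (W2) for $i$ and $i+1$ gives
\begin{equation}\label{eqn: opposite}
w_{i+m}=s^mw_i=s^{-m}w_i.
\end{equation}

\begin{lem}\label{lem: weights}
Isomorphism classes of marked torsors correspond bijectively and additively to weight systems. Likewise, marked torsors near a vertex $P$ correspond to solutions of {\upshape(W2)} at $P$. The vertex is inactive if and only if a single flat section near $P$ induces all the markings there.
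\end{lem}

\begin{proof}
A marking gives a point $z(\Delta,\epsilon)$ in the fiber over $\Delta$ for each edge $\epsilon$ of $\Delta$. The half-turn across $\epsilon$ acts by
\begin{equation}\label{eqn: half turn}
x\longmapsto z(\Delta',\epsilon)+s\bigl(x-z(\Delta,\epsilon)\bigr).
\end{equation}
Put $w_i=z(\Delta_i,\epsilon_{i+1})-z(\Delta_i,\epsilon_i)$. Then (W1) holds by telescoping.

Consider the plane containing $\epsilon_1$ and $\epsilon_{m+1}$, with the other planes removed. Its fundamental groupoid is generated by the positive half-turns around its vertices. Pushed off the plane, the two half-turns at $P$ become $\Delta_1\to\cdots\to\Delta_m$ and $\Delta_m\to\cdots\to\Delta_1$. By \eqref{eqn: half turn} they act by
\begin{align*}
z(\Delta_1,\epsilon_1)&\longmapsto z(\Delta_m,\epsilon_{m+1})-\sum_{j=1}^ms^{m-j}w_j,\\
z(\Delta_m,\epsilon_{m+1})&\longmapsto z(\Delta_1,\epsilon_1)+\sum_{j=1}^ms^{j-1}w_j.
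\end{align*}
So (W2) says precisely that the points $z(\Delta,\epsilon)$ form a flat section along each plane.

Conversely, given $w$, condition (W1) determines points $z(\Delta,\epsilon)$ up to a translation in each chamber. Define the half-turns by \eqref{eqn: half turn}. The two chains from $\Delta_0$ to $\Delta_m$ have the same linear part, and by (W2) both send $z(\Delta_0,\epsilon_1)$ to $z(\Delta_m,\epsilon_{m+1})$. So they agree, and we obtain a marked torsor. The local assertions follow from the same formulas.
\end{proof}

If $s^2-1$ is invertible, every torsor has exactly one marking, given by the fixed points of the meridians. The weight systems then form the group $H^1(\widehat M,\mathbb W)$, and a vertex $P$ is inactive exactly when the class vanishes on $G_P$.

\subsection{An Euler count}

Consider a nonempty set of angles, called active, which contains the opposite angle at the same vertex along with each of its members. At an active vertex there are $2j$ active angles for some $j$. They divide a neighborhood of the vertex into $2j$ \textbf{sectors}. The number $g\geq1$ of edges in a sector is its \textbf{gap}. The sequence of gaps has period $j$, and any $j$ consecutive gaps add up to $m$. We assume:
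\begin{enumerate}
\item[(S1)] no chamber has exactly one active angle;
\item[(S2)] every active vertex has $j\geq2$, and if $j=2$ then all its gaps are at least $2$.
\end{enumerate}

Choose a point inside each active chamber and join it to the vertices of the active angles of that chamber. Let $\mathcal G$ be a connected component of the resulting graph on $S^2$. In the rest of this subsection we consider only vertices and chambers belonging to $\mathcal G$. The \textbf{degree} of a chamber is its number of active angles. Each sector lies in a face of $\mathcal G$, and the \textbf{length} of a face is its number of sectors.

A sector at $P$ has two sides. Each side consists of an edge at $P$ and the adjacent active angle, in a chamber $\Delta$. We call the side \textbf{direct} if the angle of $\Delta$ at the other end of this edge is also active, and \textbf{indirect} otherwise. Since chambers have at least three edges, an active angle in a chamber of degree $2$ belongs to at least one indirect side.

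\begin{lem}\label{lem: length}
A sector with gap $g$ and with $\mu$ indirect sides lies in a face of length at least $1+g+\mu$.
\end{lem}

\begin{proof}
Let $P$ be a vertex of $\mathcal G$, and let $\gamma$ be an open half-circle of $\calA$ from $P$ to $-P$. We first show that $\gamma$ contains a vertex of $\mathcal G$. Suppose not. Measure longitude around the axis $\pm P$, starting from $\gamma$, with values in $(0,2\pi)$. By (S1), $\mathcal G$ has vertices other than $\pm P$. Let $P'$ be one of maximal longitude.

By (S2), some active angle at $P'$ lies strictly to the east of the meridian through $P'$. Indeed, the angles cut by the meridian or adjacent to it form one pair of opposite angles, or two neighboring pairs. The chamber of such an angle has a second active angle, and it does not cross $\gamma$. The vertex of the second angle therefore has greater longitude than $P'$, a contradiction.

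Now prolong the $g$ edges of the sector until they first meet $\mathcal G$ again. We obtain $g$ arcs of length less than $\pi$ inside the face. They end in $g$ sectors at distinct vertices other than $P$. Suppose that a side is indirect, with chamber $\Delta$. The next sector of the face in that direction lies at a vertex $P''$ of $\Delta$. An arc ending at $P''$ would lie in the closure of $\Delta$ by convexity. It would then be the edge of that side, which is impossible. So each indirect side gives one more sector. If both sides are indirect, these two sectors are distinct, because the face has length at least $3$.
\end{proof}

Give each sector in a face of length $i$ the \textbf{value} $1-2/i$. Give each active angle in a chamber of degree $i$ the value $1-2/i$. If $V$ is the number of vertices of $\calA$ in $\mathcal G$, Euler's formula becomes
\begin{equation}\label{eqn: Euler}
\text{the sum of all values}=2V-4.
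\end{equation}
An angle in a chamber of degree at least $3$ has value at least $1/3$. Lemma \ref{lem: length} gives the following lower bounds for the value of a sector.
\begin{equation*}
\begin{array}{c|ccc}
&\mu=0&\mu=1&\mu=2\\ \hline
g=1&0&1/3&1/2\\
g=2&1/3&1/2&3/5\\
g\geq3&1/2&3/5&2/3
\end{array}
\end{equation*}

\begin{lem}\label{lem: small vertex}
Assume that all gaps at vertices with $j=2$ are at least $3$. Then some active vertex has multiplicity at most $4$.
\end{lem}

\begin{proof}
By \eqref{eqn: Euler}, it suffices to show that the values at a vertex with $m\geq5$ add up to at least $2$. Every sector has value at least $\mu/4$. So every active angle accounts for at least $1/4$, either by its own value or through an indirect side. This settles the case $j\geq4$. If $j=2$, the four sectors have value at least $1/2$ each.

Let $j=3$, and suppose that at least two of the three gaps exceed $1$. Then four sectors have value at least $\frac13+\frac2{15}\mu$, and the other two have value at least $\frac2{15}\mu$. The total is at least $\frac43+6\cdot\frac2{15}>2$.

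It remains to treat the gaps $(1,1,g)$ with $g\geq3$. Each of the two large sectors can pay $1/4$ to each of its direct sides and $1/3$ to each of its indirect sides. Between the large sectors lie two blocks, each consisting of three consecutive active angles and two sectors. If a block receives $1/3$ at both ends, its middle angle accounts for a further $1/3$ by the first row of the table. Otherwise the block receives at least $1/2$. Its middle angle, and an outer angle whose outer side is direct, then account for $1/4$ each within the block. So each block has total at least $1$.
\end{proof}

\begin{lem}\label{lem: order two}
Let $W_\pm=\KK$ be a field of characteristic different from $2$, and let $s^2=-1$. Then every weight system is zero.
\end{lem}

\begin{proof}
Condition (W2) splits into one equation for the even indices and one for the odd indices. So if there is a nonzero weight system, there is one supported on the chambers where $Q$ has a fixed sign. Its gaps are even, and it satisfies (S1) and (S2). At a vertex with $j=2$, the two weights on either side of a sector of gap $2$ are equal.

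Call a face of length $3$ a triangle. Its sectors have $g=2$ and $\mu=0$. Every sector has value at least $\frac25+\frac1{10}\mu$, except that a sector in a triangle falls short by $\frac1{15}$. Let $\theta$ be the number of triangles, and let $\alpha$ be the number of active angles in chambers of degree at least $3$. Since $\frac13=\frac1{10}+\frac7{30}$, the sum of all values is at least
\begin{equation}\label{eqn: total}
\sum_Pj_P+\frac7{30}\alpha-\frac15\theta.
\end{equation}

At most $\alpha$ triangles have a chamber of degree at least $3$ on their boundary. Consider any other triangle. Along its boundary the weight changes sign in each of the three chambers. If all three vertices had $j=2$, a nonzero weight would equal its negative. So the triangle has a vertex with $j\geq3$. Two such triangles cannot occupy consecutive sectors at a vertex, since the angle between them belongs to an indirect side. Hence a vertex $P$ lies on at most $j_P$ of them. As $j-j/5>2$ for $j\geq3$, the quantity \eqref{eqn: total} is at least $2V$. This contradicts \eqref{eqn: Euler}.
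\end{proof}

\begin{prop}\label{prop: support}
Let $\phi\in\Hom(N,\KK_\zeta)$ be nonzero, and exclude the case where $\zeta=1$ and $\operatorname{char}\KK=2$. Then $\zeta\neq-1$, and $\phi$ is nonzero on $(t-1)H_P$ for some point $P$ of multiplicity $3$ or $4$.
\end{prop}

\begin{proof}
Suppose that $\zeta\neq1$ has order $q$. Enlarge $\KK$ so that $\zeta=s^2$. By Lemmas \ref{lem: Alexander} and \ref{lem: weights}, $\phi$ gives a nonzero weight system. So $q\geq3$ by Lemma \ref{lem: order two}. At an active vertex, \eqref{eqn: opposite} gives $q\mid m$, and (W2) gives $j\geq2$. If $j=2$, then (W2) forces $s^{2g}=1$, so $q\mid g$. Thus Lemma \ref{lem: small vertex} applies.

Suppose that $\zeta=1$, and let $\tau$ be the nonconstant function of Lemma \ref{lem: Alexander}. Call an angle active if $\tau$ takes different values on its two edges. Then (S1) holds, and $j\geq2$ at active vertices. At such a vertex \eqref{eqn: cocycle} gives $m=0$ in $\KK$, and also $g=0$ in $\KK$ if $j=2$. Since $\operatorname{char}\KK\neq2$, Lemma \ref{lem: small vertex} applies again.
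\end{proof}

\section{Lifting classes of order three and four}\label{section: lifting}

\subsection{Torsors under an elliptic curve}

Fix $q\in\{3,4\}$ dividing $n$, and an odd prime $p$. Put
\begin{equation*}
\fo=\ZZ[e^{2\pi i/q}],\qquad J=\CC/\fo,\qquad s=-e^{-\pi i/q}.
\end{equation*}
Let $\LL$ be the local system given by $W_\pm=\CC$. Let $\OO\subset\LL$ be given by $W_+=\fo$ and $W_-=s\fo$, and let $\JJ=\LL/\OO$. All three descend to $M$. A weight system in $\JJ$ is \textbf{real of level $p$} if its weights are killed by $p$ and are represented by real numbers. The aim of this section is the following result.

\begin{prop}\label{prop: section}
Let $w$ be a real weight system of level $p$ whose torsor descends to $M$. Then the torsor has a continuous section over $M$. Equivalently, its class maps to zero in $H^2(M,\OO)$.
\end{prop}

The markings descend together with the torsor, so we may speak of active points of $\CC\PP^2$. By \eqref{eqn: opposite}, their multiplicities are divisible by $q$. (For $p=q=3$, note that $s^2-1$ does not kill $\pm1/3\in J$.) We call an active point \textbf{simple} if its multiplicity is exactly $q$. Let $u$ be the number of simple points.

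At a point of multiplicity $q$, number the chambers so that $Q>0$ on $\Delta_0$. The real solutions of (W2) in $\LL$ are
\begin{equation}\label{eqn: coordinates}
\begin{aligned}
(v_0,v_1,v_2)&=(a,a,a)&&\text{if }q=3,\\
(v_0,v_1,v_2,v_3)&=(a-b,\sqrt2\,a,a+b,\sqrt2\,b)&&\text{if }q=4.
\end{aligned}
\end{equation}
We write $v=(a,b)$, with $b=0$ if $q=3$, and put $|v|^2=a^2+b^2$. The solution lies in $\OO$ exactly when $a,b\in\ZZ$. At a simple point $P$, the system $w$ is the reduction of such a solution with $a,b\in\frac1p\ZZ$. Indeed, choose $a,b$ to match the weights of odd index. The two remaining weights are then determined by (W2), because they are real and $1,s^2$ is a basis of $\fo$. Thus $w$ gives a nonzero element $v_P\in(\frac1p\ZZ/\ZZ)^2$.

For $0\leq b\leq a\leq\frac12$, define
\begin{equation*}
h(x)=(x/2-a)_++(x/2-b)_+,\qquad\nu(a,b)=\sqrt{12\Var(h)},
\end{equation*}
where the variance is taken for the Lebesgue measure on $[0,1]$. We have $\nu\leq1$, since $h$ has Lipschitz constant $1$. With $\theta_1=1-a-b$ and $\theta_2=a-b$, integration gives
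\begin{equation}\label{eqn: nu}
\nu(a,b)^2=4(\theta_1^3+\theta_2^3)-3(\theta_1^2+\theta_2^2)^2.
\end{equation}
Extend $\nu$ to $(\RR/\ZZ)^2$ so that it is symmetric and even in each variable. Put $c_3=\frac23$ and $c_4=\frac78$. The main step is the following estimate.

\begin{prop}\label{prop: inequality}
If the torsor of $w$ has no continuous section over $M$, then
\begin{equation*}
(1-p^{-2})\,c_q\,u<\sum_{P\text{ simple}}\bigl(1-\nu(v_P)^2\bigr).
\end{equation*}
\end{prop}

The proof takes up the next three subsections. We extend the torsor to a genus one fibration and consider the direct images of a relatively ample divisor. Near each simple point the fibration has holomorphic sections, and these lower the discriminant. The absence of a global section bounds the discriminant from below.

\subsection{A genus one fibration}\label{subsection: fibration}

Let $Y'$ be the blow-up of $\CC\PP^2$ at the set $\Sigma$ of active points which are not simple. Let $Y\to Y'$ be the blow-up at the simple points, with exceptional curves $E_P$. Write $l'\subset Y'$ and $\tilde l\subset Y$ for the strict transforms of a line $l$, and put $A'=\sum l'$ and $\widetilde A=\sum\tilde l$.

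Let $t_m$ be the number of points of multiplicity $m$. Melchior's inequality \cite{Mel} states that $t_2\geq3+\sum_{m\geq3}(m-3)t_m$. The points of $\Sigma$ have multiplicity at least $6$, so
\begin{equation*}
2t_2>2(q-3)u+\sum_{P\in\Sigma}\mult(P).
\end{equation*}
Counting pairs of lines, we obtain
\begin{align*}
(A')^2&=n+\sum_{P\notin\Sigma}\mult(P)(\mult(P)-1)-\sum_{P\in\Sigma}\mult(P)\\
&>\bigl(q(q-1)+2(q-3)\bigr)u=q^2c_qu.
\end{align*}
The nef part of the Zariski decomposition of $A'$ has the form $\sum y_ll'$ with rational $y_l\in[0,1]$, and its square is at least $(A')^2$. Hence
\begin{equation}\label{eqn: lambda}
\lambda=\frac1q\sum_ly_ll'\quad\text{is nef, and}\quad\lambda^2>c_qu.
\end{equation}
For a simple point $P$, put $\chi_P=\frac1q\sum_{l\in\calA_P}y_l\in[0,1]$.

A loop around the exceptional curve of an active point is the chain of $2m$ half-turns around that point. It has linear part $s^{2m}=1$ and fixes a marked point. So the torsor extends to $Y\setminus\widetilde A$. By Lemma \ref{lem: weights}, the markings combine into one flat section over a punctured neighborhood of $\widetilde A$. Identify one fiber with $J$, taking a marked point as the origin. Then all transports of marked points to this fiber lie in $J[p]$, and the monodromy acts by maps $\xi\mapsto s^{2i}\xi+\xi_0$ with $\xi_0\in J[p]$. In particular it is finite.

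Choose a finite Galois extension of $\CC(Y)$, with group $\Gamma_0$, which trivializes the monodromy. Assume also that it contains roots of sufficiently divisible order of finitely many local equations defining the curves $\tilde l$. Let $f\colon S\to Y$ be a $\Gamma_0$-equivariant smooth projective model of it. Then
\begin{equation*}
R=\frac1q\sum_ly_lf^*\tilde l
\end{equation*}
is an effective integral divisor. We divide all intersection numbers on $S$ by $\deg f$, and write $E_P$ also for $f^*E_P$. Thus
\begin{equation}\label{eqn: R}
E_P^2=-1,\qquad R\cdot E_P=\chi_P,\qquad R^2=\lambda^2-\sum_P\chi_P^2.
\end{equation}
The torsor pulls back to the product with $J$, and $\Gamma_0$ acts diagonally on $S\times J$. The marking becomes an equivariant locally constant function $z\colon f^{-1}(\widetilde A)\to J[p]$.

Let $\wp$ be the Weierstrass function of $J$, with invariants $g_2,g_3$, and let $r$ be a local equation of $R$. Near $R$ we replace $S\times J$ by the family of plane cubics
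\begin{equation*}
\mathsf y^2=4\mathsf x^3-g_2r^4\mathsf x-g_3r^6,\qquad\text{where}\quad\mathsf x=r^2\wp(\xi-z),\quad\mathsf y=r^3\wp'(\xi-z).
\end{equation*}
This gives a $\Gamma_0$-equivariant flat family $\pi\colon\calX\to S$ with integral fibers, cuspidal over $R$. The form $d\mathsf x/\mathsf y=d\xi/r$ shows that $\omega_{\calX/S}=\pi^*\calO(R)$. Along the smooth part of a cuspidal fiber, $(\xi-z)/r$ is a fiber coordinate.

Let $T\subset\calX$ be the closure of $(S\setminus R)\times J[p]$. Near $R$, with $O$ the section at infinity, we have
\begin{equation*}
T=p^2O+\operatorname{div}(\psi),\qquad\psi=\prod_{\eta\in(J[p]\setminus0)/\pm1}\bigl(\mathsf x-r^2\wp(\eta)\bigr).
\end{equation*}
So $T$ is a $\Gamma_0$-stable Cartier divisor of degree $p^2$ on the fibers. Consider the bundle
\begin{equation*}
\calV=\pi_*\calO(kT),\qquad\text{of rank }d=kp^2.
\end{equation*}

\begin{lem}\label{lem: disc}
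We have $\disc(\calV)=\frac{d^3}{12}\bigl(\sum_P\chi_P^2-\lambda^2\bigr)+O(d^2)$.
\end{lem}

\begin{proof}
Away from $R$, the bundle $\calV$ is trivial with fiber $H^0(J,\calO(kJ[p]))$. Near $R$, it has the basis $\psi^{-k}\mathsf x^i\mathsf y^\varepsilon$, where $\varepsilon\in\{0,1\}$ and $j=2i+3\varepsilon$ runs through $0,2,3,\dots,d$. These elements are $r^{j-k(p^2-1)}$ times the members of a basis of $H^0(J,\calO(kJ[p]))$. That basis is constant along each connected component of $R$. Hence $\calV$ has the same class in $K$-theory as $\bigoplus_j\calO((k(p^2-1)-j)R)$. So $\disc(\calV)=-\sum_j(j-\bar\jmath)^2R^2$, and we conclude by \eqref{eqn: R}.
\end{proof}

\subsection{Modification at the simple points}

Fix a simple point $P$. Let $U_P\subset S$ be the preimage of a small ball around $P$.

\begin{lem}\label{lem: local sections}
Each real solution $v$ in \eqref{eqn: coordinates} which reduces to $v_P$ gives a holomorphic section $\sigma_v$ of $\calX$ over $U_P$, contained in the smooth locus of $\pi$. These sections have the following properties.
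\begin{enumerate}
\item Locally away from $f^{-1}(\widetilde A)$ we have $\sigma_v=z_0+\varphi_v$. Here $z_0\in J[p]$ is independent of $v$, and the holomorphic function $\varphi_v$ is linear in $v$.
\item The degree of $\sigma_v^*\calO(\sigma_{v'})$ on $E_P$ is $|v-v'|^2-\chi_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Take real affine coordinates $x,y$ centered at $P$. Let $\ell_1,\dots,\ell_q$ be linear equations of the lines through $P$ which are positive on $\Delta_0$. For a real form $g$ of degree $q-3$, put
\begin{equation*}
\eta=g(x,y)\,(\ell_1\cdots\ell_q)^{1/q-1}(x\,dy-y\,dx).
\end{equation*}
This is a multivalued holomorphic form on the exceptional line minus $q$ points. Continuation along a half-turn multiplies its phase by $s^{-1}$. So $\eta$ is a form with values in $\LL$ which is real in every chamber. Its primitive $\varphi$, normalized to vanish on $\epsilon_0$, is a holomorphic section of a local $\LL$-torsor with real weights. Near $\tilde l$, the difference between $\varphi$ and the marking is a holomorphic multiple of the $q$-th root of a local equation of $\tilde l$.

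If all weights vanish, then $|\varphi|$ is single-valued and vanishes at the $q$ points, so $\varphi=0$ by the maximum principle. Comparing dimensions, each real solution $v$ comes from exactly one $g$. Let $\varphi_v$ be the corresponding primitive. If $v$ reduces to $v_P$, Lemma \ref{lem: weights} shows that $\varphi_v$ projects to a section of our torsor near $P$. This gives a holomorphic map $\sigma_v\colon U_P\to J$ satisfying (1). Since $y_l\leq1$, the difference $\sigma_v-z$ is divisible by $r$ near $R$. So $\sigma_v$ defines a section of the smooth locus of $\pi$.

We have $\sigma_v^*\calO(\sigma_v)=\calO(-R)$, which gives (2) for $v=v'$. For $v\neq v'$, the two sections meet along the divisor $(\sigma_v-\sigma_{v'})^*[0]-R$. The degree of the first term on $E_P$ is the area swept out by $\varphi_{v-v'}$ on the exceptional line, divided by the area of $J$. Now $\varphi_v$ maps the boundary of either half of that line to a closed polygon congruent to the one with sides $s^{-j}v_j$, $0\leq j<q$. The absolute value of its signed area is
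\begin{equation*}
\tfrac{\sqrt3}4a^2\quad\text{if }q=3,\qquad\tfrac1{2\sqrt2}(v_0v_1+v_2v_3)=\tfrac12(a^2+b^2)\quad\text{if }q=4.
\end{equation*}
In both cases this is $\frac12|v|^2$ times the area of $J$. Applying this to $v-v'$ proves (2).
\end{proof}

\begin{lem}\label{lem: modification}
There is a vector bundle $\calV'$ on $S$ which agrees with $\calV$ outside the divisors $E_P$ and satisfies
\begin{equation*}
\disc(\calV')\leq\frac{d^3}{12}\Bigl(\sum_P\bigl(1-\nu(v_P)^2\bigr)-\lambda^2\Bigr)+O(d^2).
\end{equation*}
\end{lem}

\begin{proof}
We work at one simple point $P$, and write $\chi=\chi_P$ and $\nu=\nu(v_P)$. After an isometry of the lattice of integral solutions, we may represent $v_P$ by $(a,b)$ with $0\leq b\leq a<\frac12$. In particular $\nu>0$. Let $\sigma_0,\sigma_1,\sigma_2$ be the sections given by $(a,b)$, $(a-1,b)$ and $(a,b-1)$; the last one is omitted if $b=0$. Put
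\begin{equation*}
D=d(1-a-b)\,\sigma_0+da\,\sigma_1+db\,\sigma_2.
\end{equation*}
The three vectors, weighted by these coefficients, add up to zero. So by Lemma \ref{lem: local sections}(1) and Abel's theorem, $\calO(kT-D)$ is trivial on the general fiber. Since all fibers are integral, it is trivial on every fiber and comes from $U_P$. Hence $\calV|_{U_P}$ is the tensor product of $\pi_*\calO(D)$ with a line bundle.

We build up $D$ by adding one section at a time:
\begin{enumerate}
\item first add $\sigma_1$ and $\sigma_2$ alternately, for $2bd$ steps;
\item then add $\sigma_0$ and $\sigma_1$ alternately, for $2(a-b)d$ steps;
\item finally add $\sigma_0$, for $(1-2a)d$ steps.
\end{enumerate}
Let $D_j$ be the divisor after $j$ steps. For $j\geq2$, the quotient $\pi_*\calO(D_j)/\pi_*\calO(D_{j-1})$ is $\sigma^*\calO(D_j)$, where $\sigma$ is the section just added. We obtain a full flag of subbundles $\mathcal F_1\subset\cdots\subset\mathcal F_d=\calV|_{U_P}$. The squared distance between the vectors of $\sigma_1$ and $\sigma_2$ is $2$, and the other two squared distances are $1$. So by Lemma \ref{lem: local sections}(2), the degree of $\mathcal F_j/\mathcal F_{j-1}$ on $E_P$ is, up to a term independent of $j$,
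\begin{align*}
\delta_j&=d\bigl(\min(x/2,a)+\min(x/2,b)-\chi x\bigr)+O(1)\\
&=d\bigl((1-\chi)x-h(x)\bigr)+O(1),\qquad\text{where }x=j/d.
\end{align*}

For integers $n_1\geq\cdots\geq n_d$, replace $\calV|_{U_P}$ by $\sum_j\mathcal F_j(n_jE_P)$. This is locally free, with graded pieces $(\mathcal F_j/\mathcal F_{j-1})(n_jE_P)$. The resulting bundle on $S$ is algebraic by GAGA. Since $E_P^2=-1$, the discriminant decreases by
\begin{equation*}
2\sum_j(n_j-\bar n)(\delta_j-\bar\delta)-\sum_j(n_j-\bar n)^2.
\end{equation*}
Take $n_j=\lfloor-\kappa d\,h(j/d)\rfloor$, where $\kappa\nu=(\nu-1+\chi)_+$. By the Cauchy--Schwarz inequality, $12\Cov(h,x)\leq\nu$. So up to $O(d^2)$ the decrease is at least
\begin{equation*}
\frac{d^3}{12}\bigl(2\kappa\nu(\nu-1+\chi)-\kappa^2\nu^2\bigr)=\frac{d^3}{12}(\nu-1+\chi)_+^2.
\end{equation*}
The function $\chi^2-(\nu-1+\chi)_+^2$ is non-decreasing in $\chi\in[0,1]$, so it is at most $1-\nu^2$. We make this modification at every simple point and apply Lemma \ref{lem: disc}.
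\end{proof}

\subsection{The global bound}

\begin{proof}[Proof of Proposition \ref{prop: inequality}]
We claim that every $\Gamma_0$-stable divisor on the generic fiber $J_{\CC(S)}$ has degree divisible by $p$. Let $\gamma\in\Gamma_0$ act on $J$ by $\xi\mapsto t_\gamma\xi+\xi_\gamma$, with $\xi_\gamma\in J[p]$. Summing the points of a stable divisor of degree $e$ gives a rational map $\Psi\colon S\dashrightarrow J$ with
\begin{equation*}
\Psi(\gamma x)=t_\gamma\Psi(x)+e\,\xi_\gamma.
\end{equation*}
If $p\nmid e$, a multiple of $\Psi$ is equivariant. It descends to a rational map on the finite \'etale cover of $M$ defined by the monodromy. A rational map from a smooth variety to an elliptic curve is a morphism. So the torsor has a section over $M$, contrary to the assumption.

Let $L$ be a very ample divisor on $Y'$, and pull back a general pencil in $|L|$ to $S$. Its generic member is a smooth geometrically connected curve over a field $\Bbbk\simeq\CC(x)$, with function field $\CC(S)$. Let $C$ be its base change to $\overline\Bbbk$. The curve $C$ misses every $E_P$, so $\calV'|_C=\calV|_C$ and $R\cdot C=\lambda\cdot L>0$.

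The surface $\calX|_C$ has only isolated hypersurface singularities. By the claim, it satisfies the hypotheses of Lemma \ref{lem: slopes} with $\Gamma=\Gamma_0\times\operatorname{Gal}(\overline\Bbbk/\Bbbk)$. Lemmas \ref{lem: Bogomolov} and \ref{lem: slopes} give
\begin{equation*}
\disc(\calV')\geq-\frac{d^3}{12p^2}\cdot\frac{(\lambda\cdot L)^2}{L^2}+o(d^3).
\end{equation*}
(Both sides scale in the same way under our normalization by $\deg f$.) Comparing with Lemma \ref{lem: modification} and letting $d\to\infty$, we find
\begin{equation*}
\lambda^2-\frac{(\lambda\cdot L)^2}{p^2L^2}\leq\sum_P\bigl(1-\nu(v_P)^2\bigr).
\end{equation*}
Since $\lambda$ is nef, we may let the ray of $L$ tend to that of $\lambda$. The left side tends to $(1-p^{-2})\lambda^2$, and \eqref{eqn: lambda} completes the proof.
\end{proof}

\subsection{Averaging over the multiples of a class}

\begin{proof}[Proof of Proposition \ref{prop: section}]
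Suppose that the torsor of $w$ has no section. Then neither has that of $\alpha w$ for any $\alpha\in\FF_p^\times$. All these systems have the same active points.

Let $q=3$. Formula \eqref{eqn: nu} gives $1-\nu(a,0)^2=12a^2(1-a)^2$ for $a\in[0,1]$. At each simple point, the mean of $1-\nu(\alpha v_P)^2$ over $\alpha$ is therefore
\begin{equation*}
\frac{12}{p-1}\sum_{j=1}^{p-1}\frac{j^2(p-j)^2}{p^4}=\frac{2(p+1)(p^2+1)}{5p^3}.
\end{equation*}
This is at most $\frac23(1-p^{-2})$, because $(2p+1)(p-3)\geq0$. So the average of the inequalities of Proposition \ref{prop: inequality} is a contradiction.

Let $q=4$. Multiplication by $\sqrt2$ maps $\fo$ into $s\fo$, and $s\fo$ into $\fo$. Thus $\sqrt2\,w$ is a real weight system of level $p$ for the equation $-Q$. Its torsor has no section, since multiplying again by $\sqrt2$ gives $2w$. By \eqref{eqn: coordinates}, passing to $\sqrt2\,w$ replaces $v_P=(a,b)$ by $(a-b,a+b)$, up to order and signs. We average over all the systems $\alpha w$ and $\alpha\sqrt2\,w$. To reach a contradiction, it suffices to show that at each simple point the mean of $\nu^2$ is at least
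\begin{equation*}
1-c_4(1-p^{-2})=\frac18+\frac7{8p^2}.
\end{equation*}
This number equals $\frac29$ for $p=3$, and is at most $\frac4{25}$ for $p\geq5$.

For $p=3$, the values $\nu(\frac13,0)^2=\frac{11}{27}$ and $\nu(\frac13,\frac13)^2=\frac19$ occur equally often. Their mean is $\frac7{27}>\frac29$.

For $p\geq5$, put $B(y)=3y^2-2y^3$. For $a,b\in[0,\frac12]$ we have
\begin{equation*}
\nu(a,b)\geq12\Cov(h,x)=\tfrac12\bigl(B(1-2a)+B(1-2b)\bigr).
\end{equation*}
Let $\|\cdot\|$ be the distance to the nearest integer. For $a\in\frac1p\ZZ/\ZZ$, the mean of $B(1-2\|\alpha a\|)$ over $\alpha$ is $1$ if $a=0$, and is otherwise equal to
\begin{equation*}
\frac2{p-1}\sum_{j=1}^{(p-1)/2}B\Bigl(\frac{2j-1}p\Bigr)=\frac{p^3-p^2-p-1}{2p^3}.
\end{equation*}
This exceeds $\frac25$ for $p\geq7$, so the mean of $\nu^2$ exceeds $\frac4{25}$.

Finally let $p=5$. If one of $a,b,a-b,a+b$ is zero, the mean of $\nu$ is at least $\frac14+\frac34\cdot\frac{47}{125}>\frac25$. Otherwise every value that occurs is $\nu(\frac25,\frac15)^2=\frac{21}{125}>\frac4{25}$.
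\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: structure}}\label{section: proof}

We first translate Proposition \ref{prop: section} into bounds on Betti numbers. Keep the notation of \S\ref{section: lifting}. Since $H^0(M,\LL)=0$, the torsion of $H^1(M,\OO)$ is $H^0(M,\JJ)$. Hence
\begin{equation}\label{eqn: H1}
H^1(M,\OO)\simeq\fo^{e_q}\oplus\fo/(1-s^2).
\end{equation}

\begin{lem}\label{lem: tame}
Let $q\in\{3,4\}$ divide $n$. If $\zeta$ has order $q$ in a field of odd characteristic $p$, then $h^1(M,\LL_\zeta)=e_q$.
\end{lem}

\begin{proof}
Here $p\nmid q$, so $s^2-1$ is invertible on $\JJ[p]$. Thus the weight systems in $\JJ[p]$ form the $\fo$-module $H^1(\widehat M,\JJ[p])=H^1(M,\JJ[p])$. Complex conjugation of the weights exchanges the two equations in (W2), so it acts on this module. An invariant system is real of level $p$, since $p$ is odd. Put $\vartheta=\sqrt{-q}\in\fo$, which is a unit modulo $p$. The identity
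\begin{equation*}
2\vartheta w=\vartheta(w+\bar w)+(\vartheta w+\overline{\vartheta w})
\end{equation*}
shows that the invariant systems generate the module. By Proposition \ref{prop: section}, the connecting map $H^1(M,\JJ[p])\to H^2(M,\OO)$ is zero. So $H^2(M,\OO)$ has no $p$-torsion. For each prime $\mathfrak p$ of $\fo$ above $p$, it follows that
\begin{equation*}
H^1(M,\OO/\mathfrak p)=H^1(M,\OO)/\mathfrak p\simeq(\fo/\mathfrak p)^{e_q}.
\end{equation*}
Every $\LL_\zeta$ as in the statement is obtained from some $\OO/\mathfrak p$ by a field extension.
\end{proof}

\begin{lem}\label{lem: wild}
We have $\beta_3\leq e_3$.
\end{lem}

\begin{proof}
We may assume that $\beta_3>0$, so that $Z(\calA,\FF_3)$ is spanned by nonconstant functions. Let $\tau$ be one of them. Adding \eqref{eqn: cocycle} over the points of a line $l$ gives $\sum_{l'}\tau(l')=n\tau(l)$ for every $l$. Hence $3\mid n$ and $\sum_{l'}\tau(l')=0$. So $\tau$ is a class in $H^1(M,\FF_3)$.

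Take $p=q=3$, so that $s=e^{2\pi i/3}$. Put $z(\Delta,\epsilon)=\tau(l)/3\in J$ for each edge $\epsilon$ on $l$, and let $w$ be the differences of these points as in Lemma \ref{lem: weights}. On $J[3]$ we have $s^{\pm j}=1\pm j(s-1)$. So (W2) follows from the equations
\begin{equation*}
\sum_{j=0}^{m-1}w_{i+j}=0,\qquad\sum_{j=0}^{m-1}j\,w_{i+j}=0.
\end{equation*}
The first is a telescoping sum, and the second is \eqref{eqn: cocycle}. Thus $w$ is a real weight system of level $3$.

The half-turns $x\mapsto sx+(1-s)\tau(l)/3$ act by translations on $J[1-s]\simeq\FF_3$. So the torsor of $w$ is induced by the class $\pm\tau\in H^1(M,\JJ[1-s])$, and it descends to $M$. By Proposition \ref{prop: section}, $\tau$ lies in the image of
\begin{equation*}
H^1\bigl(M,(1-s)^{-1}\OO\bigr)\longrightarrow H^1(M,\JJ[1-s])=H^1(M,\FF_3).
\end{equation*}
By \eqref{eqn: H1}, this image has dimension at most $e_3+1$. Therefore $\beta_3+1\leq e_3+1$.
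\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
Put $N'=N\otimes\ZZ[\frac12]$. Any nonzero quotient module of $N'$ maps onto a finite field of odd characteristic on which $t$ acts by a scalar. So by Proposition \ref{prop: support}, $N'$ is generated by the submodules $(t-1)H_P$ with $\mult(P)\in\{3,4\}$. Hence $N'$ is killed by
\begin{equation*}
(t+1)(t^2+t+1)(t^2+1).
\end{equation*}
The three factors are pairwise comaximal in $\Lambda$. Thus $N'=N_2\oplus N_3\oplus N_4$, where $N_q$ is a finitely generated module of rank $e_q$ over the principal ideal domain $\ZZ[\frac12,e^{2\pi i/q}]$.

By Proposition \ref{prop: support} again, $N_2=0$. Let $q\in\{3,4\}$. Let $\KK$ be the residue field of a maximal ideal of $\ZZ[\frac12,e^{2\pi i/q}]$, and let $\zeta\in\KK$ be the image of $t$. If $\zeta\neq1$, then $\zeta$ has order $q$, and Lemmas \ref{lem: Alexander} and \ref{lem: tame} give $\dim N_q\otimes\KK=e_q$. (Both sides vanish if $q\nmid n$.) If $\zeta=1$, then $q=3$ and $\KK=\FF_3$. In this case Lemmas \ref{lem: Alexander} and \ref{lem: wild} give
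\begin{equation*}
e_3\leq\dim N_3\otimes\KK\leq\beta_3\leq e_3.
\end{equation*}
So $N_3$ is free of rank $\beta_3$ and $N_4$ is free of rank $e_4$. This proves the first assertion.

The formula for $h_1(M,\LL_\zeta)=h^1(M,\LL_{\zeta^{-1}})$ in characteristic different from $2$ now follows from Lemma \ref{lem: Alexander}. In characteristic $2$, suppose that $\zeta\neq1$ and $h_1(M,\LL_\zeta)\neq0$. Proposition \ref{prop: support} gives $\zeta^3=1$ or $\zeta^4=1$, and the latter is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $\calA$ is not essential, then $F$ is the product of $\CC$ with a smooth affine curve, and its homology is free. Otherwise, Theorem \ref{thm: structure} shows that $N$ has no odd torsion. Since $H/N\simeq\ZZ^{n-1}$, neither has $H=H_1(F,\ZZ)$. The remaining homology groups are free, because $F$ has the homotopy type of a two-dimensional complex.
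\end{proof}

\section{Arrangements with a sharp pair}\label{section: sharp pair}

We use the following result of B.~Xie and Yu.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{XY}}]\label{thm: XY}
Let $\calA$ be an essential complexified real line arrangement containing a sharp pair, and let $\zeta\neq1$. Then $h_1(M,\LL_\zeta)\leq1$, and $h_1(M,\LL_\zeta)=0$ if $\zeta$ has even order.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: sharp pair}]
We have $e_4=0$, by definition if $4\nmid n$ and by Theorem \ref{thm: XY} if there is a sharp pair. Theorem \ref{thm: structure} then shows that $N\otimes\ZZ[\frac12]$ is free of rank $2\beta_3$ over $\ZZ[\frac12]$. It also shows that over every field $H_1(M,\LL_\zeta)=0$ unless $\zeta^3=1$. Since $H/N\simeq\ZZ^{n-1}$, the module $H_1(F,\ZZ[\frac12])$ is free of rank $n-1+2\beta_3$. If there is a sharp pair, then $\beta_3=e_3\leq1$ by Theorem \ref{thm: XY}.
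\end{proof}

\end{document}
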